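\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}
\newcommand{\Hm}{\mathcal H}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spt}{spt}

\title{Prescribing Finite Parts of the Volume Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove an analogue, for the volume spectrum, of Colin de Verdi\`ere's theorem on prescribed eigenvalues.

On every closed connected manifold of dimension at least three, any numbers $0<a_1<\dots<a_k<\sqrt2\,a_1$ are the first $k$ widths of a smooth metric of any given volume. In particular, finitely many gaps between consecutive widths can be chosen at will. Strictly concave increasing sequences are realized as well.

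We also show that the closure of the set of all possible vectors $(\omega_1,\dots,\omega_k)$ is independent of the manifold, its dimension $n\ge3$ and its volume. It is described by min--max problems for quadratic polynomials on cubes.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Main Results}

The low eigenvalues of the Laplacian satisfy no relation other than their ordering. Colin de Verdi\`ere \cite{CdV} proved that, on a closed connected manifold of dimension at least three, any numbers $0<a_1\le\dots\le a_k$ are the first nonzero eigenvalues of some metric. Lohkamp \cite{Loh} showed that the volume can be prescribed at the same time.

Gromov \cite{Gro} introduced a nonlinear counterpart of the Laplace spectrum, the \emph{volume spectrum}
\[
0<\omega_1(M,g)\le\omega_2(M,g)\le\cdots .
\]
The $p$-width $\omega_p$ is the min--max value of area over $p$-sweepouts of $M$ by hypersurfaces. It is the area of a minimal hypersurface, counted with multiplicity. Liokumovich--Marques--Neves \cite{LMN} proved that the widths obey a Weyl law, so the whole sequence determines the dimension and the volume. At the bottom of the spectrum, the analogy with eigenvalues raises an inverse problem.

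\begin{question}\label{q1}
Can the first $k$ widths of a given closed manifold be prescribed by a choice of metric?
\end{question}

Some restriction is unavoidable, because $\omega_2\le2\omega_1$ for every metric (Lemma \ref{lem:two}). Moreover, there is no linear perturbation theory for widths, and few of them are known exactly in dimensions above two. Our first result gives a positive answer in a range that depends neither on $k$ nor on the manifold.

\begin{theorem}\label{main}
Let $M$ be a closed connected manifold of dimension $n\ge3$, let $V>0$, and let
\[
0<a_1<a_2<\dots<a_k<\sqrt2\,a_1 .
\]
Then $M$ has a smooth metric $g$ with $\Vol(M,g)=V$ and $\omega_p(M,g)=a_p$ for $1\le p\le k$.
\end{theorem}

Thus \emph{every} strictly increasing finite sequence begins a volume spectrum once a large enough constant is added to it. More precisely, arbitrary gaps $\omega_{p+1}-\omega_p=d_p>0$, $p<k$, are compatible with any value $\omega_1>(1+\sqrt2)\sum_pd_p$. The ratio $\omega_k/\omega_1$ can also be arbitrarily close to $1$.

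Outside this range, the possible sequences might be expected to remember something about $M$.

\begin{question}\label{q2}
Do the inequalities satisfied by the first $k$ widths depend on the topology, the dimension or the volume?
\end{question}

For closed conditions, and in dimensions at least three, they do not. To a symmetric $N\times N$ matrix $w$ with nonnegative entries we associate the polynomial $\sum_{i,j}w_{ij}(1-u_iu_j)$ on $[-1,1]^N$. Its min--max values $\omega_p(w)$ are defined in Section \ref{sec:widths}. Let $\mathcal S_k\subset\R^k$ be the closure of the set of vectors $(\omega_1(w),\dots,\omega_k(w))$, where $w$ ranges over all such matrices of all sizes.

\begin{theorem}[see Theorem \ref{univprecise}]\label{univ}
For every closed connected manifold $M$ of dimension $n\ge3$ and every $V>0$, the closure of
\[
\bigl\{(\omega_1(M,g),\dots,\omega_k(M,g)):\Vol(M,g)=V\bigr\}
\]
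is $\mathcal S_k$. This set contains the vector of the first $k$ widths of every closed connected Riemannian manifold of dimension at least two.
\end{theorem}

The same construction realizes a second class of sequences, for which $a_k/a_1$ may be any number in $(1,k)$.

\begin{theorem}\label{concave}
The conclusion of Theorem \ref{main} also holds whenever
\[
a_1>a_2-a_1>a_3-a_2>\dots>a_k-a_{k-1}>0 .
\]
Consequently $\mathcal S_2=\{(a_1,a_2):0\le a_1\le a_2\le2a_1\}$.
\end{theorem}

We do not describe $\mathcal S_k$ by explicit inequalities for general $k$, and we do not prescribe repeated values. The largest constant that can replace $\sqrt2$ in Theorem \ref{main} lies in $[\sqrt2,2]$, and we do not determine it.

\subsection{Related Work}

The growth of the volume spectrum was studied by Gromov and by Guth \cite{Guth} before the Weyl law was proved. Complete computations are available for some surfaces: the round sphere by Chodosh--Mantoulidis \cite{CMa}, the projective plane by Marx-Kuo \cite{MK2}, and flat tori by Sun \cite{Sun}. Work on inverse problems has concentrated on uniqueness. Marx-Kuo \cite{MK1} found isospectral Zoll metrics on $S^2$. Ambrozio--Marques--Neves \cite{AMN} proved that the round projective plane is determined by its widths, and Sun \cite{Sun} proved that the widths distinguish flat two-tori from one another. We know of no earlier prescription theorem for the volume spectrum.

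Our overall scheme is that of Colin de Verdi\`ere: model the manifold on a weighted graph, and remove the error by a topological argument. Thickened graphs were used by Papasoglu--Swenson \cite{PS} to produce spheres that are hard to cut; see also Burago--Ivanov \cite{BI}. Those constructions give lower bounds for area, whereas we need upper and lower bounds that agree.

The approximation of perimeter by nonlocal energies and graph cuts comes from \cite{BBM,Pon,GS}. The convergence of the corresponding min--max values parallels the results of Gaspar--Guaraco \cite{GG} and Dey \cite{Dey} for the Allen--Cahn energy. Min--max theory for Gaussian area was developed by Ketover--Zhou \cite{KZ}. Our index estimate adapts to an anisotropic Gaussian weight arguments of Colding--Minicozzi \cite{CMi}, McGonagle--Ross \cite{MR} and, in the presence of singularities, Zhu \cite{Zhu}.

\subsection{Idea of Proofs}

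A matrix $w$ is realized on $M$ by many small boxes joined by pipes, while the rest of $M$ is made negligible. Averaging a set over the boxes gives finitely many linear functionals. These carry sweepouts of $M$ to sweepouts of the cube, which yields the lower bound for the widths. For the upper bound we build sweepouts that cut only a bounded number of boxes at a time.

Conversely, discretizing a nonlocal perimeter on a manifold $X$ produces a matrix. To recover a sweepout of $X$ from a sweepout of the cube, we must interpolate between sets that are close only in volume. We first replace these sets by minimizers of a penalized perimeter, in the spirit of White \cite{Whi} and Cicalese--Leonardi \cite{CL}. The minimizers have uniformly small area in small balls, and this makes the interpolation possible. Theorem \ref{univ} follows, in a form that applies to families of metrics.

We may therefore look for a model of Theorem \ref{main} in any dimension. We take $\R^m$, $m>k$, with a weight proportional to $\exp(-\frac12\sum\kappa_ix_i^2)$. The coordinate hyperplanes are minimal and have normalized areas $\sqrt{\kappa_i}$. If $\kappa_1<\dots<\kappa_m<2\kappa_1$, a Simons identity shows that all other minimal hypersurfaces have Morse index at least $m$. Hence the first $k$ widths are areas of coordinate hyperplanes. This is the origin of the constant $\sqrt2$. Brouwer's theorem then turns approximate prescription into exact prescription.

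\subsection{Organization of the Paper}

Section \ref{sec:prelim} contains the definitions and the results we quote. Section \ref{sec:construction} builds metrics from matrices. Theorem \ref{univ} is proved in Section \ref{sec:univ}, Theorem \ref{main} in Section \ref{sec:main}, and Theorem \ref{concave} in Section \ref{sec:concave}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Cohomological Index}

A \emph{free complex} is a finite simplicial complex $Y$ with a free simplicial involution $y\mapsto-y$. Its index $\ind Y$ is the largest $p$ such that $\lambda^p\ne0$, where $\lambda\in H^1(Y/\pm;\Z_2)$ is the class of the double cover. Equivariant maps are called \emph{odd}. We use the following standard facts.
\begin{enumerate}
\item $\ind S^p=p$. If $\ind Y\ge p$, every continuous odd map $Y\to\R^p$ has a zero (Borsuk--Ulam).
\item If $\ind Y\ge p$, the $p$-skeleton of an invariant cell decomposition of $Y$ has index $p$. Indeed, restriction to the $p$-skeleton is injective on $H^p$.
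\item If $\dim Y\le p$, there is a continuous odd map $Y\to S^p$, since $S^p$ is $(p-1)$-connected.
\end{enumerate}

\subsection{Widths of Manifolds and Matrices}\label{sec:widths}

Let $(X^m,h)$ be a closed connected Riemannian manifold. Let $\mathcal C(X)$ be the space of sets of finite perimeter, with the distance $\Vol(E\triangle F)$ and the involution $E\mapsto X\setminus E$. We write $P_h(E)$ for the perimeter and $P_h(E;\cdot)$ for the perimeter measure, and we set $f_E=2\chi_E-1$.

A \emph{$p$-sweepout} is a continuous odd map $E:Y\to\mathcal C(X)$, where $Y$ is a free complex with $\ind Y\ge p$, which has no concentration of mass:
\[
\lim_{r\to0}\ \sup_{y\in Y,\,x\in X}P_h\bigl(E(y);B_r(x)\bigr)=0 .
\]
The $p$-width is
\[
\omega_p(X,h)=\inf_{E}\ \sup_{y\in Y}P_h(E(y)),
\]
where the infimum is over all $p$-sweepouts. This is the usual definition \cite{LMN,AMN}. Indeed, the boundary map makes $\mathcal C(X)$ the double cover of the space of mod $2$ boundaries whose class generates the cohomology ring \cite[Section 5]{MN21}. A $\theta$-bi-Lipschitz homeomorphism changes the widths by a factor of at most $\theta^{m-1}$. In particular they depend continuously on $h$.

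By the Morse lemma, the level sets of a fixed Morse function on $X$ have area at most $Cr^{m-1}$ in every ball of radius $r$. We use this to check that mass does not concentrate.

Throughout, a \emph{matrix} is a symmetric matrix $w=(w_{ij})_{i,j=1}^N$ with nonnegative entries. We set
\[
\En_w(u)=\sum_{i,j=1}^Nw_{ij}(1-u_iu_j)\quad\text{for }u\in[-1,1]^N,
\qquad
\omega_p(w)=\inf_u\ \max_{y\in Y}\En_w(u(y)).
\]
Here the infimum is over all continuous odd maps $u:Y\to[-1,1]^N$ with $\ind Y\ge p$. The value $0$ is allowed, so $\omega_p(w)\le\sum_{i,j}w_{ij}$. In both definitions of width we may assume $\dim Y=p$.

\subsection{Min--Max Hypersurfaces}

Let $\mathbf V$ be an $(m-1)$-varifold in an $m$-manifold. Its \emph{regular part} is the set of points near which $\spt\|\mathbf V\|$ is a smooth embedded hypersurface. We say that $\mathbf V$ has \emph{optimal regularity} if the rest of the support has Hausdorff dimension at most $m-8$. Stability and Morse index refer to compactly supported variations of the regular part, taken without multiplicity.

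The first theorem below is due to Y.~Li \cite{Li}. It extends a result of Marques--Neves \cite{MN16} to all dimensions.

\begin{theorem}\label{thm:Li}
Let $(X^m,h)$ be closed and connected, with $m\ge3$. For each $p$ there is a stationary integral varifold of mass $\omega_p(X,h)$ that has optimal regularity and Morse index at most $p$.
\end{theorem}

\begin{theorem}[Schoen--Simon \cite{SS}]\label{thm:SS}
Suppose that metrics $h_j$ converge smoothly to a metric $h$ on an open subset of $\R^m$. Let $\mathbf V_j$ be stable $h_j$-stationary integral varifolds with optimal regularity and bounded mass. Then a subsequence converges to an $h$-stationary integral varifold with optimal regularity. Along compact subsets of its regular part, the supports converge smoothly as finite unions of graphs.
\end{theorem}

\subsection{Nonlocal and Gaussian Perimeters}

Put $c_m=\bigl(2\int_{B_1}|z_1|\,dz\bigr)^{-1}$, where $B_1\subset\R^m$. The next theorem combines the compactness theorem of Bourgain--Brezis--Mironescu \cite{BBM} with the lower bound of Ponce \cite{Pon}.

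\begin{theorem}\label{thm:BBM}
Let $B\subset\R^m$ be an open ball, let $\delta_j\to0$, and let $u_j:B\to[-1,1]$ be measurable. Suppose that the numbers
\[
I_j=c_m\delta_j^{-m-1}\iint_{\{x,y\in B,\ |x-y|<\delta_j\}}|u_j(x)-u_j(y)|\,dx\,dy
\]
are bounded. Then $(u_j)$ is precompact in $L^1(B)$. If $u_j\to u$ in $L^1(B)$, then $\frac12|Du|(B)\le\liminf_j I_j$.
\end{theorem}

Let $\gamma$ denote both the standard Gaussian probability measure on $\R^m$ and its density. We need the Gaussian isoperimetric inequality of Borell \cite{Bor} and Sudakov--Tsirelson, together with the equality case due to Carlen--Kerce \cite{CK}.

\begin{theorem}\label{thm:gauss}
If $\gamma(E)=\frac12$, then $\sqrt{2\pi}\int_{\partial^*E}\gamma\,d\Hm^{m-1}\ge1$. Equality holds only for half-spaces.
\end{theorem}

\section{Construction of Metrics from Matrices}\label{sec:construction}

\begin{proposition}\label{prop:realize}
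Let $M$ be closed and connected, of dimension $n\ge3$. Let $k,N\in\mathbb N$ and $\bar w,V,\varepsilon>0$. To each $N\times N$ matrix $w$ with entries in $[0,\bar w]$ one can assign a smooth metric $g_w$ on $M$, depending continuously on $w$, such that
\[
\Vol(M,g_w)=V,\qquad|\omega_p(M,g_w)-\omega_p(w)|<\varepsilon\quad\text{for }1\le p\le k .
\]
\end{proposition}

The construction has four parameters, chosen in this order: a small $\tau\in(0,1)$, a large $b\ge1$, a large integer $R$, and a small $\eta>0$. In this section $C$ denotes constants depending only on $n,k,N,\bar w$.

\subsection{Boxes and Pipes}

Consider the complete graph with vertices $v=(i,a)$, where $1\le i\le N$ and $1\le a\le R$. The edge $e$ joining $(i,a)$ to $(j,a')$ receives the weight $\alpha_e=4w_{ij}/R^2$. Given signs $\sigma_v\in\{\pm1\}$, put $\bar\sigma_i=R^{-1}\sum_a\sigma_{(i,a)}$. Then
\begin{equation}\label{eq:cut}
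\En_w(\bar\sigma)=\sum_{e=\{v,v'\}:\ \sigma_v\ne\sigma_{v'}}\alpha_e,
\qquad
\sum_{e\ni v}\alpha_e\le\frac CR,
\qquad
|\En_w(u)-\En_w(u')|\le C\sum_i|u_i-u_i'| .
\end{equation}

In a coordinate ball of $M$ choose boxes $B_v$ with disjoint closures. Each box has positively oriented coordinates $(x',x_n)\in(-2,2)^n$, and its \emph{core} is $(-1,1)^n$. Write $D_\rho$ for the open ball of radius $\rho$ in $\R^{n-1}$. Choose $r$ with $r^{n-1}\ge1/(CR)$ and, for each $v$, disjoint discs $c_{v,e}+D_{2r}\subset(-1,1)^{n-1}$, one for each edge $e\ni v$.

For each edge $e=\{v,v'\}$ choose an embedded \emph{pipe} $\psi_e:D_{1+\tau}\times(0,10)\to M$ such that
\[
\psi_e(\xi,z)=(c_{v,e}+r\xi,\,z)\in B_v,\qquad
\psi_e(\xi,10-z)=(c_{v',e}+rO\xi,\,z)\in B_{v'}\qquad\text{for }0<z<2 .
\]
Here $O$ is a reflection, which makes the orientations agree. Since $n\ge3$, we can take the pipes pairwise disjoint, with the parts $2\le z\le8$ disjoint from all the boxes. We take all the embeddings to be smooth up to the boundary. The \emph{core} of a pipe is $D_1\times[1,9]$, and its \emph{middle disc} is $\{z=5\}$. The two ends of the core lie on the top faces of the cores of the two boxes.

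Let $U_v$ be the union of $B_v$ and the open halves of the pipes attached to it. The coordinate $x_n$ extends to a submersion $\varphi_v:U_v\to(-2,5)$ that equals $z$ or $10-z$ on each half-pipe.

Fix smooth functions $\chi_v,\chi_e$ with values in $[0,1]$, compactly supported in the boxes and pipes respectively, and equal to $1$ on their cores. Put $\beta=b/R$ and define the semidefinite tensor
\[
g_0=\sum_v\chi_v\,\beta^{\frac2{n-1}}|dx|^2+\sum_e\chi_e\Bigl(\frac{\alpha_e}{|D_1|}\Bigr)^{\frac2{n-1}}|d\xi|^2 .
\]
Where a pipe overlaps a box, both terms restrict to multiples of $|dx'|^2$ on the level sets of $\varphi_v$. Therefore:
\begin{equation}\label{eq:levels}
\begin{aligned}
&\text{each level set of $\varphi_v$ has $g_0$-area at most $Cb/R$;}\\
&\text{the middle disc of $e$ has $g_0$-area at most $(1+\tau)^{n-1}\alpha_e$.}
\end{aligned}
\end{equation}
The tensor $g_0$ is degenerate outside the boxes, and each box has height at most $4\beta^{1/(n-1)}$. So the total $g_0$-volume is at most $Cb\,\beta^{1/(n-1)}$, which is less than $V/2$ for large $R$.

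Fix a metric $g_*$ on $M$, a vertex $v_0$, and a nonzero function $0\le\chi\in C_c^\infty(B_{v_0})$. We define
\[
g_w=g_0+\eta g_*+t\,\chi\,d\varphi_{v_0}^2 .
\]
For small $\eta$, the volume at $t=0$ is less than $V$ for all $w$. It increases strictly to infinity with $t$. Hence there is a unique $t=t(w)>0$ for which the volume is $V$, and $t(w)$ is continuous in $w$. We use this value of $t$.

\subsection{The Lower Bound}

\begin{lemma}\label{lem:lower}
For every $p$, we have $\omega_p(w)\le(1+C/b)\,\omega_p(M,g_w)$.
\end{lemma}

\begin{proof}
Let $E\in\mathcal C(M)$ and $f=f_E$. Let $m_v$ be the Euclidean mean of $f$ on the core of $B_v$, and put
\[
u_i(E)=R^{-1}\sum_am_{(i,a)} .
\]
The map $E\mapsto u(E)$ is continuous and odd. So it suffices to prove that $\En_w(u(E))\le(1+C/b)P_{g_w}(E)$.

Choose $\sigma_v\in\{\pm1\}$ with $\sigma_vm_v\ge0$. Let $P_v$ and $P_e$ be the $g_w$-perimeters of $E$ in the cores of the box $v$ and the pipe $e$. On the core of $B_v$ we have $g_w\ge\beta^{2/(n-1)}|dx|^2$. The relative isoperimetric inequality and the trace inequality in a cube therefore give
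\begin{equation}\label{eq:trace}
|m_v-\sigma_v|+\int_{(-1,1)^{n-1}}|f(x',1^-)-\sigma_v|\,dx'\le\frac{C}{\beta}P_v .
\end{equation}
In particular $\sum_i|u_i(E)-\bar\sigma_i|\le(C/b)P_{g_w}(E)$.

The projection of the core of the pipe $e$ onto $D_1$, where $D_1$ is rescaled to have area $\alpha_e$, is $1$-Lipschitz. By the area formula and one-dimensional slicing,
\[
\frac{\alpha_e}{2|D_1|}\int_{D_1}|f(\xi,1^-)-f(\xi,9^+)|\,d\xi\le P_e .
\]
Thus, for $e=\{v,v'\}$,
\[
\frac{\alpha_e}2|\sigma_v-\sigma_{v'}|\le P_e+\frac{\alpha_e}{2|D_1|}\int_{D_1}\bigl(|f(\xi,1^-)-\sigma_v|+|f(\xi,9^+)-\sigma_{v'}|\bigr)\,d\xi .
\]
We now sum over $e$. The ends of the pipes are disjoint discs in the top faces, and $\alpha_er^{1-n}\le C/R$. So \eqref{eq:cut} and \eqref{eq:trace} yield
\[
\En_w(\bar\sigma)\le\sum_eP_e+\frac C{R\beta}\sum_vP_v\le\Bigl(1+\frac Cb\Bigr)P_{g_w}(E).
\]
The Lipschitz bound in \eqref{eq:cut} finishes the proof.
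\end{proof}

\subsection{The Upper Bound}

\begin{lemma}\label{lem:upper}
If $\eta$ is small enough, then for all $w$ and all $p\le k$,
\[
\omega_p(M,g_w)\le(1+\tau)^{n-1}\omega_p(w)+Cb/R .
\]
\end{lemma}

\begin{proof}
Let $u:Y\to[-1,1]^N$ be continuous and odd, with $\ind Y=\dim Y=p$. Choose a continuous odd map $\theta:Y\to S^p$, and consider the nonconstant polynomials
\[
q_y(s)=\sum_{l=1}^{p+1}\theta_l(y)s^l .
\]
For $c\in[-1,1]$, let $I(y,c)\subset[0,1]$ be the sublevel set of $q_y$ of measure $(1+c)/2$. It has at most $p+1$ boundary points in $(0,1)$, and it depends continuously on $(y,c)$ in measure. Up to a null set, $I(-y,-c)$ is its complement.

For $v=(i,a)$, let $s_v:U_v\to(\frac{a-1}R,\frac aR)$ be the affine rescaling of $\varphi_v$. Put $U_0=M\setminus\bigcup_vU_v$ and fix a Morse function $s_0:M\to(0,1)$. Define $E(y)$ by
\[
E(y)\cap U_{(i,a)}=\{s_{(i,a)}\in I(y,u_i(y))\},\qquad E(y)\cap U_0=U_0\cap\{s_0\in I(y,0)\}.
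\]
This family is continuous and odd. The boundary of $E(y)$ lies in the union of the fixed piecewise smooth hypersurfaces $\partial U_v$ and at most $(N+1)(p+1)$ level sets of the functions $\varphi_v$ and $s_0$. Hence $E$ is a $p$-sweepout, and $P_{g_*}(E(y))$ is bounded independently of $u$, $\theta$ and $y$.

We estimate the $g_0$-area of $\partial^*E(y)$. Call $v=(i,a)$ \emph{split} if the range of $s_v$ contains a boundary point of $I(y,u_i(y))$. At most $N(p+1)$ vertices are split. If $v$ is not split, $f_{E(y)}$ has a constant value $\sigma_v$ on $U_v$. Put $\sigma_v=1$ for split vertices. Then $|\bar\sigma_i-u_i(y)|\le2(p+1)/R$.

Within the support of $g_0$, the boundary of $E(y)$ is contained in the union of:
\begin{itemize}
\item at most $N(p+1)$ level sets of the functions $\varphi_v$;
\item the middle discs of the edges at split vertices;
\item the middle discs of the edges $\{v,v'\}$ with $\sigma_v\ne\sigma_{v'}$.
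\end{itemize}
By \eqref{eq:cut} and \eqref{eq:levels}, its $g_0$-area is at most $(1+\tau)^{n-1}\En_w(u(y))+Cb/R$.

The term $t\chi\,d\varphi_{v_0}^2$ does not change the area, because in $B_{v_0}$ the boundary consists of level sets of $\varphi_{v_0}$. The area element of $g_0+\eta g_*$ converges to that of $g_0$ as $\eta\to0$, uniformly over $w$ and all tangent hyperplanes. Since the $g_*$-areas are bounded, the term $\eta g_*$ adds at most $1/R$ when $\eta$ is small. Taking the infimum over $u$ proves the lemma.
\end{proof}

Since $\omega_p(w)\le N^2\bar w$, Proposition \ref{prop:realize} follows from Lemmas \ref{lem:lower} and \ref{lem:upper} by choosing $\tau,b,R,\eta$ in turn.

\section{Proof of Theorem \ref{univ}}\label{sec:univ}

We prove the following statement for families, which is the form needed for Theorem \ref{main}.

\begin{theorem}\label{univprecise}
Let $X$ be a closed connected manifold of dimension $m\ge2$. Let $(h_s)_{s\in S}$ be a continuous family of smooth metrics on $X$, parametrized by a compact metric space. Fix $k\in\mathbb N$ and $\varepsilon>0$.
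\begin{enumerate}
\item There is a continuous family of matrices $w(s)$, all of the same size, with
\[
|\omega_p(w(s))-\omega_p(X,h_s)|<\varepsilon\qquad\text{for all }p\le k,\ s\in S .
\]
\item For every closed connected $M$ of dimension $n\ge3$ and every $V>0$, there is a continuous family of smooth metrics $g_s$ on $M$, of volume $V$, with
\[
|\omega_p(M,g_s)-\omega_p(X,h_s)|<\varepsilon\qquad\text{for all }p\le k,\ s\in S .
\]
\end{enumerate}
\end{theorem}

\subsection{Interpolation}

The next lemma turns a discrete family that is fine only in volume into a sweepout. Interpolation results of this kind are familiar in Almgren--Pitts theory; compare \cite{Zhou,GG}. We give a direct proof of the version we need.

\begin{lemma}\label{lem:interp}
Let $(X^m,h)$ be closed and connected, with $m\ge2$. Given $p\in\mathbb N$ and $L,\varepsilon>0$, there is $\delta_0>0$ with the following property. Let $Y$ be a free complex with $\ind Y=\dim Y=p$. Suppose that sets $E_v\in\mathcal C(X)$ are assigned to its vertices so that
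\[
E_{-v}=X\setminus E_v,\qquad P_h(E_v)\le L,\qquad\Vol(E_v\triangle E_{v'})\le\delta_0\quad\text{for adjacent }v,v'.
\]
Then $\omega_p(X,h)\le L+\varepsilon$.
\end{lemma}

\begin{proof}
Embed $X$ isometrically in some $\R^d$. After a generic rotation, all coordinate functions are Morse on $X$. Fix also a Morse function $\varphi:X\to(0,1)$. In this proof $C$ depends only on these choices, $p$ and $L$. We take $\delta_0=r^{3/2}$, where $r$ is small.

\medskip\noindent\textbf{Step 1. Penalization.}
Replace $E_v$ by a minimizer of
\[
F\longmapsto P_h(F)+r^{-3/2}\Vol(F\triangle E_v),
\]
choosing complementary minimizers for $v$ and $-v$. The perimeter does not increase, and the set changes by a volume of at most $Lr^{3/2}$. We denote the new sets again by $E_v$, identify them with their points of density one, and put $\mu_v=P_h(E_v;\cdot)$. Comparing $E_v$ with $E_v\setminus B_\rho(x)$ gives $\mu_v(B_\rho(x))\le C\rho^{m-1}+Cr^{-3/2}\rho^m$. Since $m\ge2$,
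\begin{equation}\label{eq:smallmass}
\mu_v(X\cap T)\le Cr^{1/2}\qquad\text{for every cube }T\subset\R^d\text{ of side }r .
\end{equation}

\medskip\noindent\textbf{Step 2. Grids.}
For a simplex $\sigma$ of positive dimension, put $D_\sigma=\bigcup_{v,v'\in\sigma}E_v\triangle E_{v'}$. Then $\Vol D_\sigma\le Cr^{3/2}$. Choose a translate $G_\sigma=G_{-\sigma}$ of the cubical grid of mesh $r$, and let $W_\sigma$ be the intersection of its walls with $X$. By the coarea formula, a set of translates of positive measure satisfies
\begin{equation}\label{eq:walls}
\Hm^{m-1}(W_\sigma\cap D_\sigma)\le Cr^{1/2}.
\end{equation}
For almost every translate, the walls are null for any given finite measure. We may therefore also require that $\mu_v(W_\sigma)=0$ for all $v$, and that $\Hm^{m-1}(W_\sigma\cap W_{\sigma'})=0$ when $\sigma'\ne\pm\sigma$.

\medskip\noindent\textbf{Step 3. Fractional labels.}
For $y\in\sigma$ and $x\in X$ off the walls, we construct a probability vector $t(y,x)=(t_v(y,x))_{v\in\sigma}$. It will be continuous in $y$, uniformly in $x$, and will satisfy $t_{-v}(-y,x)=t_v(y,x)$ and
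\begin{equation}\label{eq:ell}
\ell(y):=\sum_v\int_Xt_v(y,x)\,d\mu_v(x)\le L+r\dim\sigma .
\end{equation}
At a vertex $v$ we let $t(v,\cdot)$ be the basis vector $\mathbf e_v$.

Suppose that $t$ is defined on the boundary of a $q$-simplex $\sigma$. We extend it to $\sigma$, and then to $-\sigma$ by symmetry. Fix a vertex $v_\sigma$ of $\sigma$. For each of the finitely many cubes $T$ of $G_\sigma$ that meet $X$, define a continuous function on $\partial\sigma$ by
\[
d_T(y')=\mu_{v_\sigma}(T)-\sum_v\int_Tt_v(y',x)\,d\mu_v(x).
\]
Given $\eta>0$, there are continuous functions $b_T:\partial\sigma\to[0,1]$ such that
\begin{itemize}
\item $d_T<\eta$ where $b_T>0$, and $d_T>-\eta$ where $b_T<1$;
\item at each point, fewer than $q$ of the $b_T$ lie in $(0,1)$.
\end{itemize}
To see this, approximate the $d_T$ within $\eta/2$ by Lipschitz functions $\tilde d_T$. Since $\dim\partial\sigma=q-1$, after adding small generic constants no $q$ of them have a common zero. Let $b_T$ decrease from $1$ to $0$ as $\tilde d_T$ crosses a short interval around $0$. If the interval is short enough, compactness gives both properties.

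Regard $\sigma$ as the cone over $\partial\sigma$. For $y$ on the segment from $y'\in\partial\sigma$ to the apex, put
\[
t(y,x)=(1-c_T(y))\,t(y',x)+c_T(y)\,\mathbf e_{v_\sigma}\qquad\text{for }x\in T .
\]
Along the first half of the segment we raise the numbers $c_T$ from $0$ to $b_T(y')$, one at a time and in a fixed order. Along the second half we raise them in the same way from $b_T(y')$ to $1$. At the apex $t=\mathbf e_{v_\sigma}$, so $t$ is well defined and continuous. At any point, at most $q$ of the $c_T$ lie in $(0,1)$. Finally,
\[
\ell(y)=\ell(y')+\sum_Tc_Td_T(y')=P_h(E_{v_\sigma})-\sum_T(1-c_T)d_T(y').
\]
We use the first expression on the first half of the segment and the second expression on the second half. This gives \eqref{eq:ell}, provided $\eta$ times the number of cubes is at most $r$.

\medskip\noindent\textbf{Step 4. The sweepout.}
Order the vertices of $Y/\pm$. This orders the vertices of each simplex of $Y$, compatibly with the involution. Give the point $x$ the \emph{label} $v$ if
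\[
\sum_{v'<v}t_{v'}(y,x)\le\varphi(x)<\sum_{v'\le v}t_{v'}(y,x).
\]
Let $F(y)$ agree with $E_v$ on the set of points labelled $v$. Then $F$ is continuous and odd.

Fix $y$. The recursion of Step 3 passes through a chain of at most $p$ simplices $\sigma_1\supset\sigma_2\supset\cdots$ of positive dimension. The function $t(y,\cdot)$ is constant on each cell of the common refinement of the grids $G_{\sigma_i}$. It is a basis vector outside a union $Z$ of at most $p^2$ closed cubes of side $r$, namely those with $0<c_T<1$. We estimate the perimeter of $F(y)$ in three parts.

Off $Z$ and off the walls $W_{\sigma_i}$, it is at most $\ell(y)$.

The set $Z$ meets at most $C$ cells of the refinement. So in $Z$ the boundary of $F(y)$ is covered by the sets $\partial^*E_v$, $v\in\sigma_1$, and by at most $C$ level sets of $\varphi$ and of the coordinate functions. By \eqref{eq:smallmass}, this part is at most $Cr^{1/2}$.

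It remains to consider $W_{\sigma_i}\setminus Z$. At $\Hm^{m-1}$-almost every point $x$ of this set, no other grid has a wall, and every $E_v$ has density $0$ or $1$. If $c_T=1$ near $x$ at some stage $j<i$, then the label is constant near $x$. Otherwise all the labels near $x$ belong to $\sigma_i$. In either case $F(y)$ has density $0$ or $1$ at $x$, unless $x\in D_{\sigma_i}$. By \eqref{eq:walls}, this part is at most $Cr^{1/2}$.

Altogether $P_h(F(y))\le L+Cr^{1/2}$. Up to null sets, each $\partial^*F(y)$ lies in the union of a boundedly finite family of level sets of $\varphi$ and the fixed set $\bigcup_v\partial^*E_v\cup\bigcup_\sigma W_\sigma$, which has finite area. So mass does not concentrate, and $F$ is a $p$-sweepout. It suffices to choose $r$ with $Cr^{1/2}\le\varepsilon$.
\end{proof}

\subsection{Nonlocal Approximation}

Let $d_s$ and $\Vol_s$ be the distance and the volume of $h_s$. For $\delta>0$ and measurable $u:X\to[-1,1]$, define
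\[
J_{s,\delta}(u)=c_m\delta^{-m-1}\iint_{\{d_s(x,y)<\delta\}}\bigl(1-u(x)u(y)\bigr)\,d\Vol_s(x)\,d\Vol_s(y).
\]

\begin{lemma}\label{lem:gamma}
Let $s_j\to s$ and $\delta_j\to0$.
\begin{enumerate}
\item $J_{s_j,\delta_j}(f_E)\le(1+o(1))P_{h_s}(E)$, uniformly for $E\in\mathcal C(X)$.
\item If $J_{s_j,\delta_j}(u_j)\le L$, then a subsequence of $u_j$ converges in $L^1$ to some $f_E$ with $P_{h_s}(E)\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta>1$. Normal coordinates on sufficiently small geodesic balls of $h_s$ are $\theta$-bi-Lipschitz for $h_s$, and also for $h_{s_j}$ when $j$ is large.

(1) Let $\{\psi\}$ be a finite partition of unity subordinate to such charts, and let $f=f_E$. Then $1-f(x)f(y)=|f(x)-f(y)|$. In a chart, for $|z|<\theta\delta_j$,
\[
\int\psi(x)\,|f(x+z)-f(x)|\,dx\le2\int_{\partial^*E}(\psi+C\delta_j)\,|z\cdot\nu_E|\,d\Hm^{m-1}.
\]
Integrate in $z$ and sum over the charts. By the choice of $c_m$, this gives
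\[
J_{s_j,\delta_j}(f)\le\theta^{4m}(1+C\delta_j)P_{h_s}(E),
\]
where $C$ is independent of $E$ and $j$. As $\theta$ is arbitrary, (1) follows.

(2) For $a,b\in[-1,1]$ we have $1-ab\ge|a-b|$ and $1-ab\ge1-|a|$. By the first inequality, Theorem \ref{thm:BBM} applies in each chart with $\delta_j/\theta$ in place of $\delta_j$. So a subsequence converges in $L^1(X)$ to some $u\in BV(X)$. Summing the lower bound of that theorem over finitely many disjoint small balls $B_i$ gives
\[
\tfrac12\sum_i|Du|_{h_s}(B_i)\le\theta^{4m}L .
\]
By the Vitali--Besicovitch covering theorem, and letting $\theta\to1$, we get $\frac12|Du|_{h_s}(X)\le L$. The second inequality gives $\int(1-|u_j|)\le C\delta_jL$. Hence $|u|=1$ almost everywhere.
\end{proof}

\subsection{Convergence of the Widths}

\begin{proof}[Proof of Theorem \ref{univprecise}]
For each $\delta>0$, partition $X$ into Borel sets $X_1,\dots,X_N$ of positive volume and small diameter. Set
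\[
w^\delta_{ij}(s)=c_m\delta^{-m-1}(\Vol_s\otimes\Vol_s)\bigl(\{d_s<\delta\}\cap(X_i\times X_j)\bigr).
\]
These entries are continuous in $s$, since $\{d_s=\delta\}$ is a null set. If we identify $u\in[-1,1]^N$ with a step function, then $\En_{w^\delta(s)}(u)=J_{s,\delta}(u)$.

For $f:X\to[-1,1]$, let $\bar f\in[-1,1]^N$ be the vector of its $\Vol_s$-averages over the $X_i$. The difference $|J_{s,\delta}(\bar f)-J_{s,\delta}(f)|$ is at most the $L^1$ distance between the kernel of $J_{s,\delta}$ and its average over the sets $X_i\times X_j$. Since $S$ is compact, we can take the partition so fine that this distance is at most $\delta$ for every $s$.

We claim that $\omega_p(w^\delta(s))\to\omega_p(X,h_s)$ as $\delta\to0$, uniformly in $s$. By compactness of $S$ and continuity of the widths, it is enough to show that
\[
\omega_p(w^{\delta_j}(s_j))\to\omega_p(X,h_s)\qquad\text{whenever }s_j\to s,\ \delta_j\to0 .
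\]

If $E$ is a $p$-sweepout of $X$, then $y\mapsto\bar f_{E(y)}$ is continuous and odd. So Lemma \ref{lem:gamma}(1) gives $\limsup_j\omega_p(w^{\delta_j}(s_j))\le\omega_p(X,h_s)$.

For the reverse inequality, suppose that $\omega_p(w^{\delta_j}(s_j))<L$ along a subsequence. Let $\varepsilon'>0$, and let $\delta_0$ be given by Lemma \ref{lem:interp} for $h_s,p,L,\varepsilon'$. By Lemma \ref{lem:gamma}(2), for large $j$ every $u$ with $J_{s_j,\delta_j}(u)\le L$ lies within $L^1$ distance $\delta_0/3$ of some $f_E$ with $P_{h_s}(E)\le L$.

Fix such a $j$. Choose a continuous odd map $u:Y\to[-1,1]^N$ with $\ind Y=\dim Y=p$ and $J_{s_j,\delta_j}(u(y))\le L$ for all $y$. Subdivide $Y$ until the step functions at adjacent vertices are within $L^1$ distance $\delta_0/3$. For each pair of opposite vertices $\pm v$, choose a set $E_v$ as above for $u(v)$, and put $E_{-v}=X\setminus E_v$. Lemma \ref{lem:interp} gives $\omega_p(X,h_s)\le L+\varepsilon'$. This proves the claim, and hence part (1).

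Part (2) follows from part (1) and Proposition \ref{prop:realize}, each applied with $\varepsilon/2$.
\end{proof}

By part (1), the vector of the first $k$ widths of any closed connected manifold of dimension at least two lies in $\mathcal S_k$. By Proposition \ref{prop:realize}, every point of $\mathcal S_k$ is a limit of such vectors for metrics of volume $V$ on $M$. This proves Theorem \ref{univ}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{The Gaussian Model}

Fix $m\ge\max\{k+1,8\}$. For $\kappa\in(0,\infty)^m$, put $K=\operatorname{diag}(\kappa_1,\dots,\kappa_m)$. For $\eta>0$, define on $\R^m$
\[
\rho_\kappa(x)=\frac{\sqrt{\det K}}{(2\pi)^{(m-1)/2}}\,e^{-\langle Kx,x\rangle/2},\qquad
\rho_{\kappa,\eta}=\rho_\kappa+\frac{\eta}{(1+|x|^2)^{m-1}},\qquad
h_{\kappa,\eta}=\rho_{\kappa,\eta}^{\frac2{m-1}}|dx|^2 .
\]
The metric $h_{\kappa,\eta}$ extends smoothly to $S^m=\R^m\cup\{\infty\}$, because $\rho_\kappa$ vanishes to infinite order at $\infty$. In this metric a hypersurface has area $\int\rho_{\kappa,\eta}\,d\Hm^{m-1}$. The widths are monotone in $\eta$, so we may define
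\[
\Omega_p(\kappa)=\lim_{\eta\downarrow0}\omega_p(S^m,h_{\kappa,\eta}).
\]
If $\kappa'$ is close to $\kappa$, the linear map $(K')^{-1/2}K^{1/2}$ is bi-Lipschitz from $h_{\kappa,\eta}$ to $h_{\kappa',\eta}$. Its constant is close to $1$, independently of $\eta$. Hence $\Omega_p$ is continuous, and the limit is locally uniform in $\kappa$.

Let $\mathcal K=\{\kappa:0<\kappa_1<\dots<\kappa_m<2\kappa_1\}$. The main step is the following computation.

\begin{theorem}\label{thm:model}
For $\kappa\in\mathcal K$ and $1\le p<m$, we have $\Omega_p(\kappa)=\sqrt{\kappa_p}$.
\end{theorem}

We begin with the bounds that need no min--max theory.

\begin{lemma}\label{lem:bounds}
Let $p\le m$.
\begin{enumerate}
\item If $\kappa_1\le\dots\le\kappa_m$, then $\sqrt{\kappa_1}\le\Omega_p(\kappa)\le\sqrt{\kappa_p}$.
\item Let $\kappa^*_i=1$ for $i<p$, and $\kappa^*_i=\frac32$ for $i\ge p$. Then $\Omega_p(\kappa^*)>1$.
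\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinates $z=K^{1/2}x$, the $\rho_\kappa$-weighted perimeter becomes
\[
P_\kappa(E)=\sqrt{2\pi}\int_{\partial^*E}|K^{1/2}\nu_E|\,\gamma\,d\Hm^{m-1}.
\]
The sets $\{\theta_0+\theta_1z_1+\dots+\theta_pz_p>0\}$, $\theta\in S^p$, form a $p$-sweepout of $S^m$ by round balls. Each of them satisfies $P_\kappa\le\sqrt{\kappa_p}$, and the second term of $\rho_{\kappa,\eta}$ contributes $O(\eta)$. This gives the upper bound in (1).

By the Borsuk--Ulam property, every $p$-sweepout contains a set $E$ with
\begin{equation}\label{eq:constraints}
\int f_E\,d\gamma=0,\qquad\int z_if_E\,d\gamma=0\quad\text{for }i<p .
\end{equation}
So $\Omega_p(\kappa)$ is at least the infimum of $P_\kappa$ under these constraints. By Theorem \ref{thm:gauss} this infimum is at least $\sqrt{\kappa_1}$, which proves (1).

The infimum is attained. Indeed, a minimizing sequence is precompact in $L^1_{\rm loc}$, the functional $P_\kappa$ is lower semicontinuous, and the constraints pass to the limit by dominated convergence. Suppose that for $\kappa=\kappa^*$ the minimum is at most $1$. By Theorem \ref{thm:gauss}, a minimizer is then a half-space whose normal $\nu$ satisfies $|K^{1/2}\nu|=1$. Thus $\nu$ lies in the span of $e_1,\dots,e_{p-1}$. But $\int zf_E\,d\gamma$ is a nonzero multiple of $\nu$, which contradicts \eqref{eq:constraints}.
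\end{proof}

\subsection{An Index Estimate}

Fix $\kappa\in\mathcal K$. Let $\mathbf V$ be a stationary integral varifold for the metric $\rho_\kappa^{2/(m-1)}|dx|^2$ on $\R^m$, with finite mass and optimal regularity. Let $\Sigma$ be its regular part. In this subsection all geometric quantities are Euclidean, and integrals are taken over $\Sigma$ with respect to $\rho_\kappa\,d\Hm^{m-1}$ unless another measure is shown.

The singular set $\overline\Sigma\setminus\Sigma$ has zero $\Hm^{m-2}$ measure, so its complement in $\R^m$ is simply connected. Since $\Sigma$ is closed in this complement, it has a unit normal $\nu=(\nu_1,\dots,\nu_m)$. Let $A=\nabla\nu$ and $H=\operatorname{tr}A$. Stationarity says that $H=\langle Kx,\nu\rangle$. The second variation is $Q(u)=-\int uLu$, where
\[
L=\Delta-\nabla_{(Kx)^\top}+|A|^2+\langle K\nu,\nu\rangle .
\]

Let $K^\top$ be the restriction of $K$ to $T\Sigma$ as a bilinear form. We differentiate $H=\langle Kx,\nu\rangle$ twice and use the Codazzi equations:
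\begin{align*}
\nabla H&=(K\nu)^\top+A\bigl((Kx)^\top\bigr),\\
\nabla^2H&=\nabla_{(Kx)^\top}A+K^\top A+AK^\top-\langle K\nu,\nu\rangle A-HA^2 .
\end{align*}
Combine these with $\Delta\nu=\nabla H-|A|^2\nu$ and with Simons' identity $\Delta A=\nabla^2H+HA^2-|A|^2A$. We obtain
\begin{equation}\label{eq:simons}
L\nu_i=\kappa_i\nu_i,\qquad LA=K^\top A+AK^\top,\qquad\langle A,LA\rangle\ge2\kappa_1|A|^2 .
\end{equation}

We need two families of cutoff functions. The monotonicity formula bounds the area ratios of $\Sigma$ locally, and the singular set has zero $\Hm^{m-5}$ measure. So on each ball $B_R$, the usual covering argument gives Lipschitz functions $\xi_l$ with values in $[0,1]$ that vanish near the singular set and satisfy
\[
\int_{\Sigma\cap B_R}|\nabla\xi_l|^4\to0 .
\]
They equal $1$ on any given compact subset of $\Sigma\cap B_R$ for large $l$. Since the weighted area is finite, we can multiply by cutoffs at infinity. This gives compactly supported Lipschitz functions $\zeta_l:\Sigma\to[0,1]$ that eventually equal $1$ on any given compact subset of $\Sigma$ and satisfy $\int|\nabla\zeta_l|^2\to0$.

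\begin{proposition}\label{prop:index}
If $\Sigma$ has Morse index less than $m$, then $\overline\Sigma$ is a union of coordinate hyperplanes.
\end{proposition}

\begin{proof}
Suppose first that $A\equiv0$. Then each component of $\Sigma$ is open in an affine hyperplane $\Pi$. It is dense in $\Pi$, because the singular set cannot disconnect $\Pi$. On $\Pi$ we have $\langle x,K\nu\rangle=H=0$. So $\Pi$ contains the origin and $\nu$ is an eigenvector of $K$. As the $\kappa_i$ are distinct, $\Pi$ is a coordinate hyperplane.

Now assume that $A\not\equiv0$ and that the index is finite. We show that the index is at least $m$.

\medskip\noindent\textbf{Step 1. Integrability.}
The hypersurface $\Sigma$ is stable outside some compact subset. Otherwise there would be infinitely many disjointly supported functions with $Q<0$. Let $\chi\in C_c^\infty(\Sigma)$ equal $1$ near this subset. The inequality $Q((1-\chi)\zeta_l)\ge0$ gives, as $l\to\infty$,
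\begin{equation}\label{eq:L2}
\int|A|^2<\infty .
\end{equation}
By \eqref{eq:simons} and \eqref{eq:L2},
\[
(\kappa_i-\kappa_j)\int\zeta_l\nu_i\nu_j=-\int\langle\nabla\zeta_l,\ \nu_j\nabla\nu_i-\nu_i\nabla\nu_j\rangle\longrightarrow0 .
\]
Thus the functions $\nu_i$ are mutually orthogonal.

\medskip\noindent\textbf{Step 2. The bottom of the spectrum.}
We claim that some compactly supported Lipschitz function $u$ on $\Sigma$ satisfies
\begin{equation}\label{eq:bottom}
Q(u)<-\kappa_m\int u^2 .
\end{equation}
Suppose that there is none. For compactly supported $\zeta$, integration by parts gives
\[
Q(\zeta|A|)+\int\zeta^2\langle A,LA\rangle+\int\zeta^2\bigl(|\nabla A|^2-|\nabla|A||^2\bigr)=\int|A|^2|\nabla\zeta|^2 .
\]
Together with \eqref{eq:simons}, this yields
\begin{equation}\label{eq:key}
(2\kappa_1-\kappa_m)\int\zeta^2|A|^2+\int\zeta^2\bigl(|\nabla A|^2-|\nabla|A||^2\bigr)\le\int|A|^2|\nabla\zeta|^2 .
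\end{equation}
Both terms on the left are nonnegative.

To remove the cutoff near the singular set, we argue as Schoen--Simon--Yau \cite{SSY}. The Codazzi equations imply the refined Kato inequality
\[
|\nabla A|^2-|\nabla|A||^2\ge\tfrac2m|\nabla|A||^2-2|\nabla H|^2 ;
\]
see \cite[Lemma 10.2]{CMi}. On $B_R$ we have $|\nabla H|\le C_R(1+|A|)$. So, for $\zeta$ supported in $\Sigma\cap B_R$, inequality \eqref{eq:key} gives
\[
\int\zeta^2|\nabla|A||^2\le C_R\int\bigl(|A|^2|\nabla\zeta|^2+\zeta^2(1+|A|^2)\bigr).
\]
Since $Q(\zeta|A|)\ge-\kappa_m\int\zeta^2|A|^2$, a bound of the same form holds for $\int\zeta^2|A|^4$. Replacing $\zeta$ by $\zeta^2$ and using Young's inequality, we get
\[
\int\zeta^4|A|^4\le C_R\int\bigl(|\nabla\zeta|^4+\zeta^4\bigr).
\]
Using the cutoffs $\xi_l$, we conclude that $|A|^4$ is integrable on bounded subsets of $\Sigma$. By H\"older's inequality, $\int_{\Sigma\cap B_R}|A|^2|\nabla\xi_l|^2\to0$.

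Let $\chi_R\in C_c^\infty(B_R)$ equal $1$ on $B_{R/2}$ and satisfy $|\nabla\chi_R|\le4/R$. Put $\zeta=\xi_l\chi_R$ in \eqref{eq:key} and let $l\to\infty$. This gives
\[
(2\kappa_1-\kappa_m)\int_{\Sigma\cap B_{R/2}}|A|^2\le\frac{32}{R^2}\int|A|^2 .
\]
Since $\kappa_m<2\kappa_1$, letting $R\to\infty$ and using \eqref{eq:L2} shows that $A\equiv0$. This contradiction proves \eqref{eq:bottom}.

\medskip\noindent\textbf{Step 3. One negative direction for each coordinate.}
Let $J=\{j:\nu_j\equiv0\}$. For $j\in J$ the vector $e_j$ is tangent to $\Sigma$. Hence $\int_\Sigma\partial_j\phi\,d\Hm^{m-1}=0$ for $\phi$ with compact support in $\Sigma$. By means of the cutoffs $\xi_l$, the same holds for all $\phi\in C_c^\infty(\R^m)$. So the area measure of $\Sigma$ is invariant under translation along $e_j$, and so are its support and its regular part. We may therefore write $\Sigma=\Sigma'\times\R^J$, with coordinates $(x',y)$.

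The weight is a product, and the potential of $L$ does not depend on $y$. Let $Q'$ be the corresponding quadratic form on $\Sigma'$. By \eqref{eq:bottom} and Fubini's theorem, some slice $u_0=u(\cdot,y)$ satisfies $Q'(u_0)<-\kappa_m\|u_0\|^2$.

For $j\in J$, let $\psi_j$ be $y_j$ times a radial cutoff on a large ball of $\R^J$. The weighted Rayleigh quotient of $\psi_j$ tends to $\kappa_j\le\kappa_m$ as the ball grows. So, for a large enough ball,
\[
Q(u_0\psi_j)=Q'(u_0)\|\psi_j\|^2+\|u_0\|^2\|\nabla\psi_j\|^2<0 .
\]
The functions $u_0\psi_j$, $j\in J$, are mutually $Q$-orthogonal by parity. For $i\notin J$ and large $l$, parity also gives
\[
Q(\zeta_l\nu_i,u_0\psi_j)=-\kappa_i\int\nu_iu_0\psi_j=0 .
\]
Finally, for $v=\sum_{i\notin J}c_i\nu_i$, Step 1 gives
\[
Q(\zeta_lv)=-\int\zeta_l^2\,vLv+\int v^2|\nabla\zeta_l|^2\longrightarrow-\sum_{i\notin J}\kappa_ic_i^2\int\nu_i^2 .
\]
The limit is negative definite in $(c_i)$. Hence, for large $l$, the matrix of $Q$ on the $m$ functions $\zeta_l\nu_i$ $(i\notin J)$ and $u_0\psi_j$ $(j\in J)$ is negative definite. The index is therefore at least $m$.
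\end{proof}

\subsection{The Widths of the Model}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Fix $\kappa\in\mathcal K$ and $p<m$, and let $\eta_j\downarrow0$. Let $\mathbf V_j$ be given by Theorem \ref{thm:Li} for the metric $h_{\kappa,\eta_j}$. Then $\|\mathbf V_j\|(S^m)\to\Omega_p(\kappa)$.

\medskip\noindent\textbf{Step 1. No mass escapes to infinity.}
Write $\rho_{\kappa,\eta_j}=e^{-\phi_j}$. The function $\langle x,\nabla\phi_j\rangle$ is a pointwise convex combination of
\[
\langle Kx,x\rangle\qquad\text{and}\qquad\frac{2(m-1)|x|^2}{1+|x|^2}.
\]
So it is at least $m$ for $|x|\ge R_0$, where $R_0$ is independent of $j$.

Let $R>R_0$. Choose a smooth function $\zeta\ge0$ that vanishes on $[0,R_0]$, equals $1$ on $[R,\infty)$, and satisfies $t|\zeta'(t)|\le2/\log(R/R_0)$. The vector field $Z=\zeta(|x|)x$ extends smoothly to $S^m$, and $\|\mathbf V_j\|$ has no atom at $\infty$. In terms of the Euclidean tangential divergence, stationarity reads
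\[
\int\bigl(\operatorname{div}_TZ-\langle\nabla\phi_j,Z\rangle\bigr)\,d\mathbf V_j(x,T)=0 .
\]
Since $\operatorname{div}_TZ\le(m-1)\zeta+|x||\zeta'|$, we obtain
\[
\|\mathbf V_j\|(\{|x|\ge R\})\le\frac{2\,\|\mathbf V_j\|(S^m)}{\log(R/R_0)} .
\]
Hence a subsequence converges on $\R^m$ to a stationary integral varifold $\mathbf V$ for the metric $\rho_\kappa^{2/(m-1)}|dx|^2$, with total mass $\Omega_p(\kappa)$.

\medskip\noindent\textbf{Step 2. The limit is a hyperplane.}
We use the standard compactness argument for bounded index, as in \cite{Sha}. Among any $p+1$ disjoint open sets, $\mathbf V_j$ is stable in at least one. So, after passing to a subsequence, there is a set $F$ of at most $p$ points with the following property: every other point of $\R^m$ has a neighborhood in which $\mathbf V_j$ is stable for all large $j$.

By Theorem \ref{thm:SS}, and since $m\ge8$, the limit $\mathbf V$ has optimal regularity. The convergence is smooth along its regular part $\Sigma$ away from $F$. Points have zero capacity in $\Sigma$. So any finite-dimensional space on which $Q$ is negative definite can be cut off near $F$ and transplanted to the approximating sheets. It follows that $\Sigma$ has index at most $p<m$.

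By Proposition \ref{prop:index} and the constancy theorem, $\mathbf V$ is a sum of coordinate hyperplanes with integer multiplicities. The hyperplane $\{x_i=0\}$ has weighted area $\sqrt{\kappa_i}$. Lemma \ref{lem:bounds}(1) gives $0<\Omega_p(\kappa)\le\sqrt{\kappa_p}<2\sqrt{\kappa_1}$. Therefore
\[
\Omega_p(\kappa)=\sqrt{\kappa_i}\qquad\text{for some }i\le p .
\]

\medskip\noindent\textbf{Step 3. Identification of the hyperplane.}
The set $\mathcal K$ is convex, the numbers $\sqrt{\kappa_i}$ are distinct on it, and $\Omega_p$ is continuous. So the index $i$ does not depend on $\kappa\in\mathcal K$. The point $\kappa^*$ of Lemma \ref{lem:bounds}(2) lies in the closure of $\mathcal K$. By continuity, $\sqrt{\kappa_i^*}=\Omega_p(\kappa^*)>1$. This forces $i\ge p$, and hence $i=p$.
\end{proof}

\subsection{From Approximate to Exact Prescription}\label{sec:brouwer}

\begin{proof}[Proof of Theorem \ref{main}]
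Let $a=(a_1,\dots,a_k)$, and fix numbers
\[
a_k^2<\kappa_{k+1}<\dots<\kappa_m<2a_1^2 .
\]
Choose $\varepsilon\in(0,a_1)$ so small that
\[
\kappa(s):=(s_1^2,\dots,s_k^2,\kappa_{k+1},\dots,\kappa_m)\in\mathcal K
\qquad\text{for all }s\in S:=a+[-\varepsilon,\varepsilon]^k .
\]
By Theorem \ref{thm:model} and the locally uniform convergence of the widths, there is $\eta>0$ such that
\[
|\omega_p(S^m,h_{\kappa(s),\eta})-s_p|<\varepsilon/2\qquad\text{for }p\le k,\ s\in S .
\]
Apply Theorem \ref{univprecise}(2) to this family, with error $\varepsilon/2$. We obtain a continuous family of metrics $g_s$ on $M$, of volume $V$. The continuous map
\[
\Phi(s)=(\omega_1(M,g_s),\dots,\omega_k(M,g_s))
\]
satisfies $|\Phi(s)-s|_\infty<\varepsilon$. Thus $s\mapsto a+s-\Phi(s)$ maps $S$ into itself. By Brouwer's theorem it has a fixed point $s$, and then $\Phi(s)=a$.
\end{proof}

\section{Concave Sequences and the First Two Widths}\label{sec:concave}

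We first record the restriction mentioned in the introduction. It comes from the standard construction with unordered pairs of slices, which appears for instance in \cite{AMN}.

\begin{lemma}\label{lem:two}
Every closed connected Riemannian manifold $X$ satisfies $\omega_2\le2\omega_1$.
\end{lemma}

\begin{proof}
The domain of a $1$-sweepout contains a path joining some point to its opposite. This gives a continuous family $(E_t)_{t\in\R}$ of slices with $E_{t+1}=X\setminus E_t$. For $t\in\R/\Z$ and $\tau\in[0,1]$, put
\[
F(t,\tau)=E_{t-\tau/2}\,\triangle\,E_{t+\tau/2}.
\]
Then $F(t,0)=\emptyset$ and $F(t,1)=X$, and $F(t+\frac12,1-\tau)=X\setminus F(t,\tau)$. So $F$ descends to an odd map on $S^2$. It is a $2$-sweepout, and each of its slices has perimeter at most $2\sup_tP(E_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concave}]
Let $d_1>\dots>d_k>0$ and $w=\operatorname{diag}(d_1,\dots,d_k)$, so that $\En_w(u)=\sum_id_i(1-u_i^2)$. We claim that
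\[
\omega_p(w)=d_1+\dots+d_p\qquad\text{for }p\le k .
\]
On a complex of index at least $p$, every continuous odd map $u$ has a point where $u_1=\dots=u_p=0$. This gives the lower bound. For the upper bound, take the $p$-skeleton of the boundary of $[-1,1]^{k+1}$, which has index $p$, and project it to the first $k$ coordinates. At each of its points at most $p$ coordinates differ from $\pm1$. This proves the claim.

Now let $a$ be as in the theorem. For $s$ in a small cube around $a$, take $d_p=s_p-s_{p-1}$, where $s_0=0$. The resulting matrices $w(s)$ satisfy $\omega_p(w(s))=s_p$. Proposition \ref{prop:realize} and the fixed point argument of Section \ref{sec:brouwer} give a metric on $M$ of volume $V$ whose first $k$ widths are $a_1,\dots,a_k$.

For $k=2$ the hypothesis reads $a_1<a_2<2a_1$. Together with Lemma \ref{lem:two} and Theorem \ref{univ}, this determines $\mathcal S_2$.
\end{proof}

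\end{document}
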